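\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,text={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\csum}{\mathbin{\#}}
\newcommand{\bcsum}{\mathbin{\natural}}

\begin{document}

\title[Casson-Gordon homotopy 4-balls]{Casson-Gordon homotopy 4-balls are standard unless a hyperbolic piece compresses}
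\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983, Casson and Gordon associated a homotopy 4-ball with each extension of the monodromy of a fibered knot over a handlebody, and asked whether it is standard. We prove that it is, unless the fiber of a hyperbolic piece of the knot exterior compresses in the handlebody. This answers their question for all graph knots, and for all connected sums and cables of strongly quasipositive fibered knots and their mirror images. For arbitrary fibered knots, we show that taking connected sums and cables contributes no exotic summand. As an application, we standardize the homotopy 4-spheres with no 1-handles and two 2-handles, one of which is attached along a knot in the above families.
\end{abstract}

\maketitle

\section{Introduction}

Casson and Gordon proved that a fibered knot $K\subset S^3$ is homotopy ribbon in some homotopy 4-ball exactly when its closed monodromy extends to a diffeomorphism $h$ of a 3-dimensional handlebody $H$~\cite{CG}. We call $h$ a \emph{filling} of~$K$. Attaching a 2-handle to the mapping torus of $h$ gives a homotopy 4-ball $\Sigma(h)$ in which $K$ bounds a fibered disk. Capping it off gives a homotopy 4-sphere $X(h)$. See Definition~\ref{def:filling}.

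Casson and Gordon asked whether $\Sigma(h)$ is always diffeomorphic to~$D^4$. In their work on Calegari's homotopy spheres, Cha and Kim showed that the double of $\Sigma(h)$ is $S^4$ when the automorphism of $\pi_1(H)$ induced by $h$ is itself the monodromy of a fibered knot~\cite[Theorem~B]{CK}. This embeds $\Sigma(h)$ in $S^4$, but does not identify it.

Our main result identifies the ball itself, under a condition of a different kind. The JSJ tori cut the exterior of $K$ into Seifert and hyperbolic pieces, each of which meets the fiber in a subsurface of~$\partial H$. We say that a piece \emph{compresses in $H$} if a component of this subsurface is not $\pi_1$-injective in~$H$.

\begin{theoremalpha}\label{thm:A}
Let $h\colon H\to H$ be a filling of a fibered knot $K\subset S^3$. If no hyperbolic piece of the exterior of $K$ compresses in $H$, then $\Sigma(h)$ is diffeomorphic to~$D^4$. In particular, every Casson-Gordon ball of a fibered graph knot is standard.
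\end{theoremalpha}

Here a graph knot is one whose exterior has no hyperbolic piece. All connected sums of iterated torus knots are examples.

Theorem~\ref{thm:A} leads to a statement about arbitrary fillings. By a \emph{compression} of a fibered knot $J$ we mean a compression body $C$ over which the monodromy extends, whose exterior boundary is the Seifert fiber of $J$ and whose interior boundary is connected. It determines a fibered knot $J'\subset S^3$ and a concordance from $J'$ to $J$ in a homotopy $S^3\times I$ (see \cite[Section~2]{AR}). Let $X(C)$ be the homotopy sphere obtained by capping off both ends.

\begin{theoremalpha}\label{thm:B}
Let $K$ be a fibered knot obtained from fibered knots $J_1,\ldots,J_m$ by connected sums and cablings. For every filling $h$ of $K$, there are compressions $C_i$ of the $J_i$ such that
\[
X(h)\cong X(C_1)\csum\cdots\csum X(C_m).
\]
Moreover, for any compression $C$ of any fibered knot $J$, the sphere $X(C)$ is standard unless a hyperbolic piece of the exterior of $J$ compresses in~$C$.
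\end{theoremalpha}

Agol and Ren suggested searching for an exotic $S^3\times I$ among these concordances~\cite{AR}. By Theorem~\ref{thm:B}, such a search can be confined to compressions of hyperbolic pieces.

\subsubsection*{Comparison with earlier work}

Meier and Zupan classified the fillings of the generalized square knots $T_{p,q}\csum -T_{p,q}$ and proved that their balls are standard~\cite{MZ}. Already for the square knot, these include the examples of~\cite{Gom,GST} that realize the Akbulut-Kirby presentations of the trivial group. To our knowledge, the generalized square knots were the only family of fibered ribbon knots for which Casson and Gordon's question had been settled for all fillings. Their theorem is an input to ours. For other constructions of standard Casson-Gordon balls, see~\cite{LM,OSm}.

The question of \emph{which} satellite knots have fillings was studied by Miyazaki~\cite{Miy} and by Agol and Ren~\cite{AR}. Those results concern the knots and their monodromies, and leave the smooth structure of the ambient 4-manifold undetermined.

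\subsubsection*{Methods of the proof}

We cut $H$ along invariant disks and annuli whose boundaries lie on companion tori of~$K$. Each resulting piece is a solid torus, a product, or has periodic monodromy. This step uses characteristic submanifolds in the manner of Bonahon~\cite{Bon}; related decompositions appear in~\cite{Miy,AR,BL}.

We then remove the pieces one at a time, changing the knot but not the homotopy sphere. A typical invariant annulus closes up to a copy of $S^2\times S^1$ in $X(h)$. We recognize one side of it as the exterior of a circle in $S^4$, and use this to replace two companions of $K$ by unknots. That circles in 4-manifolds do not knot is also the mechanism in~\cite{CK}, and in Levine's work on rationally slice knots~\cite{Lev}. An annulus with nested boundary curves is removed using Property~R, and annuli that are turned over by the monodromy are either harmless or ruled out.

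\subsubsection*{Application to homotopy spheres with two 2-handles}

Write $\tau$ for the Ozsv\'ath-Szab\'o invariant and $g$ for the genus. The equality $|\tau|=g$ holds for strongly quasipositive fibered knots and their mirror images~\cite{Hed}. These include all L-space knots, positive braid knots and algebraic knots.

\begin{corollaryalpha}\label{cor:C}
Let $K$ be a nontrivial fibered knot obtained by connected sums and cablings from fibered knots, each of which satisfies $|\tau|=g$ or has irreducible Alexander polynomial.
\begin{enumerate}
\item Every Casson-Gordon ball of $K$ is standard. Hence $K$ is homotopy ribbon in $D^4$ if and only if its closed monodromy extends over a handlebody.
\item A homotopy 4-sphere with no 1-handles and two 2-handles, one of which is attached along $K$, is diffeomorphic to~$S^4$.
\end{enumerate}
\end{corollaryalpha}

\begin{proof}
A compression $C$ of $J$ that is not a product has $g(J')<g(J)$. Since $J\csum-J'$ is slice in a homotopy ball, $|\tau(J)|=|\tau(J')|\le g(J')<g(J)$ by~\cite{OS}; this is Baker's argument~\cite{Bak}. Also, the kernel of the map from the first homology of the fiber to $H_1(C)$ is nonzero, isotropic and invariant, so $\Delta_J$ has a nontrivial factor $f(t)f(t^{-1})$. Thus all the $C_i$ in Theorem~\ref{thm:B} are products, and (1) follows.

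Meier and Zupan proved that a two-component link as in~(2), with a nontrivial fibered component $K$, is related by handle slides and canceling $(2,3)$-pairs to the attaching link of $X(h)$ for some filling $h$ of $K$~\cite[Theorem~1.5]{MZ}. So (2) follows from~(1).
\end{proof}

For these knots, it also follows that the Calegari spheres obtained by doubling fillings, as in \cite[Example~2.4]{CK}, are standard. No assumption on the induced free group automorphism is needed.

We do not answer Casson and Gordon's question in general. If the piece adjacent to $K$ is hyperbolic, it always compresses, because the boundary of the Seifert fiber bounds a disk in~$H$. So Theorem~\ref{thm:A} says nothing about the balls of hyperbolic knots. The question in \cite{CK} about arbitrary Calegari spheres also remains open.

Section~\ref{sec:construction} recalls the construction and collects some basic facts. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:B} in Section~\ref{sec:sums}.

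\section{Casson and Gordon's construction of homotopy 4-balls}\label{sec:construction}

\begin{convention}
All manifolds and maps are smooth, and $I=[0,1]$. If the images of a set $Y$ under the powers of $h$ form a family of $w$ distinct sets, we call $h^w|_Y$ the \emph{first return map}. We use the 3-dimensional Poincar\'e conjecture and Cerf's theorem $\Gamma_4=0$ without comment.
\end{convention}

Let $K\subset S^3$ be a fibered knot. Cap off its fiber by a disk with center $*$ to obtain a closed surface~$F$. The zero surgery $S^3_0(K)$ is the mapping torus of the closed monodromy of $(F,*)$, and the orbit of $*$ is the core of the surgery solid torus.

\begin{definition}[\cite{CG}]\label{def:filling}
A \emph{filling} of $K$ is an extension $h\colon H\to H$ of the closed monodromy to a handlebody with $\partial H=F$. Let $T(h)$ be its mapping torus. The \emph{Casson-Gordon ball} $\Sigma(h)$ is obtained from $T(h)$ by attaching the 2-handle along the orbit of $*$ that undoes the zero surgery. Put $X(h)=\Sigma(h)\cup_{S^3}D^4$.
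\end{definition}

Thus $X(h)$ is the union of $T(h)$ and the zero trace of~$K$. It is a homotopy sphere, and it is $S^4$ exactly when $\Sigma(h)$ is~$D^4$. We may change $h$ by any isotopy fixing~$*$. If $K$ is trivial, then $H$ is a ball and $\Sigma(h)=D^4$.

The fibration of $S^3_0(K)$ is unique up to isotopy. So gluing a handlebody bundle over the circle to the zero trace of $K$, by any diffeomorphism of the boundaries, gives a sphere of the form $X(h)$.

\begin{theorem}[Meier-Zupan {\cite[Theorems 1.1, 1.6 and 1.7]{MZ}}]\label{thm:MZ}
For every filling $h$ of $T_{p,q}\csum-T_{p,q}$, we have $X(h)\cong S^4$.
\end{theorem}

\begin{example}
For any fibered knot $J$, the knot $K=J\csum-J$ has a filling whose handlebody is the product of the Seifert fiber of $J$ with~$I$. Reglue its mapping torus to the trace by an arbitrary self-diffeomorphism of $S^3_0(K)$. The hyperbolic pieces of the exterior of $K$ are those of $S^3_0(K)$, and the diffeomorphism permutes them, so Theorem~\ref{thm:A} applies to the result. When $J$ is a cable, the two outermost cable spaces merge into one Seifert piece of $S^3_0(K)$. Twisting along its vertical tori gives regluings like those used in \cite{MZ} for torus knots.
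\end{example}

A simple closed curve $c\subset F\sm\{*\}$ is a \emph{companion curve} if it separates $F$ and its images under the powers of $h$ form a finite disjoint family. Let $F_c$ be the side of $c$ not containing~$*$. Since $h$ fixes $*$, distinct images of $F_c$ are disjoint. They sweep out a submanifold $E_c\subset S^3\sm K$ with torus boundary, which is fibered with fiber~$F_c$. Let $R_c$ be the closure of $S^3\sm E_c$.

If $F_c$ is a disk, then $E_c$ is a solid torus, and we let $K_c$ be the unknot. Otherwise $\partial E_c$ is incompressible in $E_c$, so $R_c$ is a solid torus and $E_c$ is the exterior of a nontrivial fibered knot~$K_c$. Its longitude $\lambda_c$ is $c=\partial F_c$, and its meridian $\mu_c$ is the meridian of $R_c$, oriented positively across the fibers. In both cases, replacing $E_c$ by a solid torus with meridian $c$ gives $S^3$ again.

\begin{lemma}\label{lem:facts}
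Let $H$ be a handlebody.
\begin{enumerate}
\item A compact connected orientable 3-manifold $P$ with connected boundary is a handlebody if $\pi_1(\partial P)\to\pi_1(P)$ is onto. Cutting $H$ along disks and two-sided incompressible surfaces gives handlebodies.
\item A properly embedded annulus in $H$ whose boundary curves each separate $\partial H$ separates~$H$.
\item If $L\subset H$ is a solid torus and an essential curve $c\subset\partial L$ bounds an orientable surface in $H\sm\operatorname{int}L$, then $c$ is a longitude of~$L$.
\item Let each of $J$ and $J'$ be a torus knot or the unknot. Suppose that a diffeomorphism of a closed surface has characteristic polynomial $\Delta_J\Delta_{J'}$ and extends over a compact orientable 3-manifold. Then $J'$ is $J$ or its mirror image.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a standard consequence of the loop theorem. Part (2) holds because $H_2(H,\partial H;\Z_2)\to H_1(\partial H;\Z_2)$ is injective. For (3), embed $H$ in $S^3$; then $c$ is null-homologous in the exterior of~$L$.

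In (4), the extension gives an invariant Lagrangian in rational homology, so $\Delta_J\Delta_{J'}$ has the form $f(t)f(t^{-1})$ up to units. Each of $\Delta_J$ and $\Delta_{J'}$ is a product of distinct cyclotomic polynomials, and these are symmetric. Hence $\Delta_J=\Delta_{J'}$, which determines a torus knot up to mirror image.
\end{proof}

We restate the hypothesis of Theorem~\ref{thm:A} in a form suited to induction.

\begin{definition}\label{def:tame}
A filling $h$ is \emph{tame} if, after an isotopy fixing $*$, there is a finite invariant family $\cC$ of disjoint companion curves, with an invariant annular neighborhood $\nu\cC$ missing $*$, such that each component $S$ of $F\sm\operatorname{int}\nu\cC$ is of one of two kinds.
\begin{enumerate}
\item \emph{Periodic:} the first return map on $S$ has finite order.
\item \emph{Pseudo-Anosov:} the first return map is isotopic to a pseudo-Anosov map, $S$ is $\pi_1$-injective in $H$, and $*\notin S$.
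\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
A filling that satisfies the hypothesis of Theorem~\ref{thm:A} is tame.
\end{lemma}

\begin{proof}
Put the monodromy of $K$ in Nielsen-Thurston form, and let $\cC$ be the reducing system. It is the intersection of the fiber with the JSJ tori. Seifert pieces have periodic monodromy and hyperbolic pieces have pseudo-Anosov monodromy. Each JSJ torus bounds a knot exterior, which the fiber meets in Seifert surfaces, so the curves of $\cC$ are companion curves. The piece adjacent to $K$ is not hyperbolic, since otherwise it would compress. Its periodic monodromy extends over the capping disk as a rotation about~$*$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

By Lemma~\ref{lem:tame}, Theorem~\ref{thm:A} is a consequence of the following.

\begin{theorem}\label{thm:tame}
If $h$ is a tame filling, then $X(h)\cong S^4$.
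\end{theorem}

Subsections~\ref{sub:disks} and~\ref{sub:annuli} give operations that simplify a filling. Subsection~\ref{sub:decomposition} decomposes the handlebody, and Subsection~\ref{sub:induction} applies the operations to its pieces.

\subsection{Cutting along disks}\label{sub:disks}

Suppose that a companion curve $c$ is null-homotopic in~$H$. By Dehn's lemma, its images bound disjoint disks. These are unique up to isotopy, so we may assume that $h$ permutes them. Cut $H$ along the disks. Let $h'$ be the restriction of $h$ to the component containing~$*$. Let $h''$ be the first return map on the component containing $F_c$, with the center of the disk as marked point.

\begin{lemma}\label{lem:disk}
The maps $h'$ and $h''$ are fillings of knots in $S^3$, and $X(h)\cong X(h')\csum X(h'')$. If $h$ is tame and $c\in\cC$, then both are tame, with fewer curves.
\end{lemma}

\begin{proof}
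If $F_c$ is a disk, we have only cut off balls, and the first assertion is clear. Otherwise, the disks sweep out a solid torus $U$, and $\Sigma(h)=\Sigma(h')\cup_U T(h'')$. Here
\[
\partial\Sigma(h')=R_c\cup U=S^3,\qquad \partial T(h'')=E_c\cup U=S^3_0(K_c).
\]
Since $R_c$ is a solid torus, $U$ is unknotted in $\partial\Sigma(h')$. So we can write $\Sigma(h')$ as $\Sigma(h')\bcsum B$, where $B$ is a 4-ball and $U\subset\partial B$ is unknotted. Then $B$ is a 2-handle attached to $T(h'')$ along $U$ with framing $\mu_c$. Hence $\Sigma(h)\cong\Sigma(h')\bcsum\Sigma(h'')$.

If $c\in\cC$, the two components adjacent to $c$ are periodic, because the boundary curves of a pseudo-Anosov component are nontrivial in $\pi_1(H)$. Their first return maps extend over the new disks by rotations. The pseudo-Anosov components remain $\pi_1$-injective in the smaller handlebodies.
\end{proof}

By induction on the number of curves, it suffices to prove Theorem~\ref{thm:tame} when no curve of $\cC$ is null-homotopic in~$H$.

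\subsection{Cutting along annuli}\label{sub:annuli}

Let $A\subset H$ be a properly embedded annulus whose images form a finite disjoint family, and whose boundary consists of companion curves $c$ and~$c'$. It separates $H$ by Lemma~\ref{lem:facts}(2). Let $H_A$ be the side not containing $*$, and put $S_A=H_A\cap F$. Let $V_A$ and $G_A$ be the submanifolds of $T(h)$ swept out by $H_A$ and~$A$. There are two possibilities.
\begin{itemize}
\item $A$ is \emph{split}: $S_A=F_c\sqcup F_{c'}$. If the first return map exchanges $c$ and $c'$, we say that $A$ is \emph{flipped}.
\item $A$ is \emph{nested}: $S_A$ is connected and, with suitable labels, $F_c=S_A\cup F_{c'}$.
\end{itemize}
Unless $A$ is flipped, $G_A\cong T^2\times I$ joins the distinct tori $\partial E_c$ and $\partial E_{c'}$.

We define the \emph{reduction} $h'\colon H'\to H'$ of $h$ along $A$ as follows. In the split case, replace each image of $H_A$ by a 2-handle $D^2\times I$ attached along the corresponding image of $A$, and extend $h$ over these handles. In the nested case, simply delete the images of~$H_A$. Let $\Sigma(h')$ be $T(h')$ with the same 2-handle as before. That $H'$ is a handlebody will be checked in Subsection~\ref{sub:induction}.

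\begin{lemma}\label{lem:split}
Suppose that $A$ is split and not flipped, $H_A$ is a handlebody, $F_c$ and $F_{c'}$ have positive genus, and $\mu_c$ is homotopic to $\mu_{c'}$ in~$G_A$. Then $V_A$ is the mapping torus of a filling $h_A$ of $K_c\csum K_{c'}$. If $X(h_A)\cong S^4$, then $\partial\Sigma(h')=S^3$ and $X(h')\cong X(h)$.
\end{lemma}

\begin{proof}
Let $R=R_c\cap R_{c'}$. Choose a meridian disk of $R_c$ that meets $\partial E_{c'}$ minimally. Either this disk or an innermost subdisk compresses $\partial R$ in $R$, since $\partial E_{c'}$ is incompressible in~$E_{c'}$. So some 2-sphere in $R$ separates $E_c$ from $E_{c'}$. Thus $R=N_1\csum N_2$, where $N_1$ and $N_2$ are solid tori with meridians $\mu_c$ and~$\mu_{c'}$.

Decompose the ball that caps off $\Sigma(h)$ accordingly:
\[
D^4=B_1\cup B_0\cup B_2,\qquad B_0=(N_1\times I)\bcsum(N_2\times I).
\]
Here $B_1$ and $B_2$ are 4-balls with $\partial B_1=E_c\cup N_1$ and $\partial B_2=E_{c'}\cup N_2$, and $B_0$ meets $\partial D^4$ in~$R$.

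The reduction replaces $V_A$ by $U\times I$, where $U$ is a solid torus with meridian~$c$. In the boundary, it replaces $E_c$ and $E_{c'}$ by the two ends of $U\times I$. So $\partial\Sigma(h')$ is a 3-sphere, and it bounds a ball $B'_1\cup B_0\cup B'_2$ with the same~$B_0$. Therefore
\[
X(h)=Z\cup Q,\qquad X(h')=Z\cup Q',
\]
where $Z$ is common to both, and
\[
Q=B_1\cup V_A\cup B_2,\qquad Q'=B'_1\cup(U\times I)\cup B'_2.
\]

The common boundary of $Q$ and $Q'$ is $N_1\cup G_A\cup N_2$. Since the meridians agree, this is the boundary of $N\times I$ for a solid torus~$N$. The manifold $B_1\cup(N\times I)\cup B_2$ consists of two 0-handles, a 1-handle joining them, and a 0-framed 2-handle along $K_c\csum K_{c'}$. So it is the zero trace of this knot, and its boundary is~$\partial V_A$. This proves the first assertion and gives
\begin{equation}\label{eq:closure}
Q\cup(N\times I)=X(h_A).
\end{equation}
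Likewise, $Q'\cup(N\times I)=B'_1\cup(S^3\times I)\cup B'_2=S^4$. If $X(h_A)\cong S^4$, then both $Q$ and $Q'$ are exteriors of circles in $S^4$, and so both are diffeomorphic to $S^2\times D^2$.

It remains to control the boundary. By Gluck's theorem~\cite{Glu}, a diffeomorphism of $S^2\times S^1$ extends over $S^2\times D^2$ if it preserves the spin structure induced from $S^2\times D^2$. A spin structure on $\partial Q=\partial Q'$ is determined by its restriction to~$N_1$. For $Q$ and $Q'$, these restrictions come from the 3-spheres $\partial B_1$ and $\partial B'_1$. In each of these spheres, $c$ bounds an orientable surface in the exterior of~$N_1$. So both restrictions are the spin structure in which $c$, framed by $\partial N_1$, bounds. It follows that $Q\cong Q'$ relative to the boundary.
\end{proof}

\begin{lemma}\label{lem:nested}
Suppose that $A$ is nested and $H_A\cong S\times I$, where $S$ has positive genus and two boundary circles $\gamma$ and~$\delta$. Suppose that $A=\gamma\times I$ and that the first return map preserves $\delta\times I$. Then $\Sigma(h')\cong\Sigma(h)$.
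\end{lemma}

\begin{proof}
Label the ends so that $c=\gamma\times1$, and put $d=\delta\times1$. The first return map preserves $c$, and hence each end of $S\times I$. By \cite[Lemma~3.5]{Wal}, it is isotopic to a product map through diffeomorphisms preserving $\partial S\times I$. So $V_A\cong M\times I$, where $M$ has two boundary tori and $G_A$ is the product of one of them with~$I$. We have $R_d=R_c\cup(M\times1)$. Both $F_c$ and $F_d$ contain $S\times0$, so $R_c$ and $R_d$ are solid tori.

Now $\Sigma(h)=\Sigma(h')\cup_{G_A}V_A$, and $R^+=R_c\cup G_A$ is a solid torus in $\partial\Sigma(h')$. Let $W$ be the union of $V_A$ and a collar $R^+\times I$ in $\Sigma(h')$. Sliding $G_A$ around the corner of this collar shows that
\[
W\cong(R_c\cup M)\times I=R_d\times I\cong S^1\times D^3.
\]
The boundary of $W$ is the union of the inner end of the collar, which is a copy of $R^+$, and a copy of~$R_{c'}$. Thus $R_{c'}$ is a submanifold of $S^3$ with torus boundary that has $S^1\times S^2$ as a Dehn filling. By Property~R~\cite{Gab}, it is a solid torus.

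The two solid tori in $\partial W$ have the same meridian, and every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$~\cite{Glu}. Hence $(W,R^+)\cong(R^+\times I,R^+\times0)$. So $\Sigma(h)$ is obtained from $\Sigma(h')$ by replacing one collar with another.
\end{proof}

\subsection{A decomposition of the handlebody}\label{sub:decomposition}

Let $\cA$ be a finite invariant family of disjoint annuli as in Subsection~\ref{sub:annuli}. The closures of the components of $H\sm\bigcup\cA$ are the \emph{blocks} of~$\cA$. Since every annulus separates, the blocks form a tree, which we root at the block containing~$*$.

\begin{definition}\label{def:good}
The family $\cA$ is \emph{good} if $H_A$ is a handlebody for every $A\in\cA$, and each block $P$ is of at least one of the following types.
\begin{enumerate}
\item \emph{Thin:} the surface $P\cap F$ is planar.
\item \emph{Periodic:} the first return map has finite order on~$\partial P$.
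\item \emph{Product:} $*\notin P$ and $P\cong S\times I$ with $S\times\partial I\subset F$. The first return map preserves $\partial S\times I$, and each component of $\partial S\times I$ either belongs to $\cA$ or lies in $F$ and has separating core.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:decomposition}
Let $h$ be a tame filling for which no curve of $\cC$ is null-homotopic in~$H$. After an isotopy of $h$ fixing $F$, there is a good family of annuli.
\end{proposition}

\begin{proof}
If $\cC$ is empty, take $\cA$ to be empty. Otherwise, let $\cN\subset F$ be the union of $\nu\cC$ and the annular components of its complement. The components of $\cN$ are annuli whose cores separate $F$ and are nontrivial in $\pi_1(H)$. We call the closures of the components of $F\sm\cN$ the \emph{faces}. Each face has negative Euler characteristic and is periodic or pseudo-Anosov.

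Let $\Theta$ be the characteristic submanifold of the pair $(H,\cN)$~\cite{JS}, enlarged by a collar of $\cN$ so that $\Theta\cap F=\cN$. Its components are $\pi_1$-injective Seifert manifolds in a handlebody, so they are solid tori. By the enclosing property, two components of $\cN$ whose cores are homotopic in $H$, up to orientation, lie in the same component of~$\Theta$. Since $\Theta$ is unique up to isotopy, we may isotope $h$, fixing $F$, so that it preserves~$\Theta$.

Let $\cA$ consist of the frontier annuli of~$\Theta$. They are incompressible, so each $H_A$ is a handlebody. The components of $\Theta$ are thin blocks. Let $P$ be any other block. Its boundary is a union of faces and annuli of~$\cA$. Since the blocks form a tree, these annuli lie on distinct components of~$\Theta$. Therefore:
\begin{quote}
$(\dagger)$\ \ The cores of distinct annuli of $\cA$ in $\partial P$ are not homotopic in $H$, even up to orientation.
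\end{quote}
Let $\psi$ be a positive power of $h$ that preserves $P$ and each of its faces and annuli, and is the identity on its periodic faces.

\smallskip
\noindent\emph{Case 1: all faces of $P$ are periodic.}
Then $\psi|_{\partial P}$ is a product of powers of Dehn twists along the cores of the annuli. We use McCullough's theorem~\cite[Theorem~1]{McC}: if a product of nonzero powers of twists along disjoint, pairwise non-isotopic curves extends over a compact orientable 3-manifold, then each curve bounds a disk or cobounds an incompressible annulus with another of the curves. By $(\dagger)$ and the nontriviality of the cores, all the exponents vanish. So we can isotope $h$ near the annuli, fixing $F$, until the first return map has finite order on~$\partial P$. The neighboring blocks are thin, so this does not affect their type.

\smallskip
\noindent\emph{Case 2: $P$ has a pseudo-Anosov face $S$.}
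We show that $P$ is a product. Cut $P$ along a maximal family of disjoint, pairwise non-parallel compressing disks for its periodic faces. As $\psi$ fixes their boundaries, we may assume that it fixes the disks. Let $P_0$ be the resulting component that contains~$S$.

The boundary of $P_0$ consists of annuli of $\cA$, pseudo-Anosov faces, and compressed periodic faces on which $\psi$ is the identity. All of these are incompressible. No compressed face is a disk, because the cores of the annuli are nontrivial. None is an annulus, by $(\dagger)$ and because $\partial P_0$ is not a torus. So these surfaces form a complete and useful boundary pattern in the sense of Johannson (see \cite[Chapter~2]{CM}).

Dehn twists along essential annuli generate a subgroup of finite index in the mapping class group of $P_0$ with this pattern~\cite[Corollary~27.6]{Joh}. No power of $\psi|_S$ is isotopic to the identity, so some essential annulus meets $S$ in a non-peripheral curve. The characteristic submanifold of $P_0$ encloses this annulus and is preserved by $\psi$ up to isotopy. Since $\psi|_S$ is pseudo-Anosov, the characteristic submanifold therefore contains all of $S$, up to isotopy. As $\chi(S)<0$, we obtain an $I$-bundle $\xi\subset P$ with $S$ as a component of its horizontal boundary.

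Suppose that $\xi$ is twisted. Extend its zero section along half of each vertical annulus to a curve of~$\partial S$. Cap off each of these curves with the subsurface of $F$ that it bounds on the side away from~$S$. The result is a closed nonorientable surface embedded in $H\subset S^3$, which is impossible.

So $\xi=S\times I$. A power of $\psi$ acts on the other end of $\xi$ as a pseudo-Anosov map, so that end is also a whole pseudo-Anosov face, up to isotopy. A vertical annulus $B$ of $\xi$ now joins two boundary curves of annuli in~$\cA$. By $(\dagger)$, these curves bound a single annulus $A\subset\partial P$. After pushing the interior of $B$ into the interior of $P$, the torus $A\cup B$ bounds a solid torus, by Lemma~\ref{lem:facts}(1). The core of $A$ is a longitude of it by Lemma~\ref{lem:facts}(3). Thus $B$ is parallel to~$A$. This holds for every $B$, so $P$ is a product block.
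\end{proof}

\subsection{Removing the blocks}\label{sub:induction}

Together with Lemma~\ref{lem:disk} and Proposition~\ref{prop:decomposition}, the next result completes the proof of Theorem~\ref{thm:tame}.

\begin{proposition}\label{prop:induction}
If a filling $h$ has a good family $\cA$ of annuli, then $X(h)\cong S^4$.
\end{proposition}

\begin{proof}
We use induction on the number of annuli. If $\cA$ is empty, then $H$ is thin or periodic. If it is thin, $F$ is a sphere. If it is periodic, the exterior of $K$ is Seifert fibered, so $K$ is a torus knot or the unknot, and Lemma~\ref{lem:facts}(4) excludes torus knots. In both cases $K$ is trivial and $X(h)\cong S^4$.

Otherwise, choose $A\in\cA$ such that $P=H_A$ is a single block. Let $f$ be the first return map on $P$, and let $h'$ be the reduction along~$A$. We first show that $X(h')\cong X(h)$.

\smallskip
\noindent\emph{Case 1: $P$ is thin.}
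If $A$ is split, $P$ is a ball and already is the 2-handle in the definition of~$h'$. If $A$ is nested, $P$ is a solid torus, and $c'$ is a longitude of it by Lemma~\ref{lem:facts}(3). Then $P$ is a collar on $A$, and deleting it does not change $\Sigma(h)$.

\smallskip
\noindent\emph{Case 2: $P$ is periodic and not thin.}
Suppose that $A$ is nested. Replace $E_{c'}$ by a solid torus with meridian~$c'$. This turns $E_c$ into the exterior of a knot in $S^3$ with fiber $S_A\cup D^2$ and periodic monodromy. The fiber has positive genus, so this is a nontrivial torus knot. Its closed monodromy extends over the union of $P$ and a 2-handle attached along $A$, contradicting Lemma~\ref{lem:facts}(4).

Suppose that $A$ is flipped. An orientation preserving periodic map of an annulus that exchanges its boundary circles is an involution. So the periodic map $f^2$ is the identity on $A$, and hence on~$\partial P$. But $f^2|_{F_c}$ is the monodromy of the nontrivial knot $K_c$, which cannot be the identity since $\Delta_{K_c}(1)=\pm1$.

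So $A$ is split and not flipped, and $K_c$ and $K_{c'}$ have periodic monodromy. By Lemma~\ref{lem:facts}(4), both are torus knots, and they agree up to mirror image. The suspension flow of $f$ is a Seifert fibration of~$\partial V_A$. Its regular fibers on the two ends of $G_A$ have slopes $n\mu_c+\lambda_c$ and $n'\mu_{c'}+\lambda_{c'}$. Here $n$ and $n'$ are the signed products of the torus knot parameters, so $|n|\ge6$. In $H_1(G_A)$ we have $\lambda_c=-\lambda_{c'}$ and $\mu_c=\mu_{c'}+k\lambda_{c'}$ for some $k\in\Z$. Hence
\[
n\mu_{c'}+(nk-1)\lambda_{c'}=\pm(n'\mu_{c'}+\lambda_{c'}).
\]
This forces $k=0$ and $n'=-n$. Thus the meridians agree and $K_c\csum K_{c'}$ is a generalized square knot. Theorem~\ref{thm:MZ} and Lemma~\ref{lem:split} give $X(h')\cong X(h)$.

\smallskip
\noindent\emph{Case 3: $P\cong S\times I$ is a product and not thin.}
At most one component of $\partial S\times I$ lies in $F$, since the core of such an annulus separates~$F$. It follows that $S$ has positive genus. If there is one such component, then $A$ is nested and Lemma~\ref{lem:nested} applies.

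Otherwise $\partial S\times I=A$ and $A$ is split. By \cite[Lemma~3.5]{Wal}, $V_A$ is an $I$-bundle with vertical boundary~$G_A$. If $A$ is not flipped, then $V_A\cong E_c\times I$, which identifies $E_c$ with~$E_{c'}$. A diffeomorphism between nontrivial knot exteriors preserves meridians~\cite{GL}, so $\mu_c$ is homotopic to $\mu_{c'}$ in~$G_A$. By~\eqref{eq:closure},
\[
X(h_A)=B_1\cup\bigl((E_c\cup N)\times I\bigr)\cup B_2\cong S^4,
\]
and Lemma~\ref{lem:split} applies.

We claim that $A$ cannot be flipped. If it is, $V_A$ is a twisted $I$-bundle with horizontal boundary $E_c$, and $G_A$ is the twisted $I$-bundle over the Klein bottle. Exchanging the endpoints of the $I$-fibers is an involution of $E_c$, which preserves the slope $\mu_c$ by~\cite{GL}. On $\partial G_A$, this involution preserves exactly two slopes. One is~$\lambda_c$. The other is the regular fiber of the Seifert fibration of $G_A$ over the disk with two cone points of order two. So $\mu_c$ is this fiber, and
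\[
G_A\cup R_c\cong\RP^3\csum\RP^3
\]
is embedded in the homology sphere $X(h)$. The first homology of this 3-manifold must then be the direct sum of two subgroups on which the linking form vanishes~\cite{KK}. For the group $\Z_2\oplus\Z_2$, this forces all self-linking numbers to vanish. But the generator of $H_1(\RP^3)$ has self-linking number $1/2$. This proves the claim.

\smallskip
It remains to check that $h'$ is a filling and that the remaining annuli form a good family. In the split case, the identity of $A$ extends to a map $P\to D^2\times I$ that sends $S_A$ into $D^2\times\partial I$. In the nested cases that occur, the core of $A$ is primitive in $H_1(P)$, so $P$ retracts onto~$A$. In either case we obtain a map $H\to H'$ that is onto on $\pi_1$ and sends boundary to boundary. Hence $\pi_1(\partial H')\to\pi_1(H')$ is onto, and $H'$ is a handlebody by Lemma~\ref{lem:facts}(1). The same argument applies to $H_B$ for every remaining annulus~$B$. The boundary curves of these annuli still separate.

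The only blocks that change are those adjacent to the images of~$A$. Such a block either gains 2-handles, or has some of its annuli become part of~$\partial H'$.
\begin{itemize}
\item A thin block stays thin, since we add only disks and annuli with separating cores to its planar surface.
\item A periodic block stays periodic, since we may extend $h$ over the new disks by rotations.
\item A product block $S'\times I$ stays a product. Either boundary circles of $S'$ are capped off, or components of $\partial S'\times I$ become annuli in $\partial H'$ with separating cores.
\end{itemize}
Thus $X(h)\cong X(h')\cong S^4$ by induction.
\end{proof}

\section{Connected sums and cables}\label{sec:sums}

Let $C$ be a compression of a fibered knot $J$, and let $V_C$ be its mapping torus. The vertical boundary of $V_C$ is $T^2\times I$. Attach $N\times I$ to it, where $N$ is a solid torus with the same meridian as~$J$. The result $Z(C)$ is a homotopy $S^3\times I$, and $V_C$ is the exterior in $Z(C)$ of a concordance from a fibered knot $J'$ to~$J$. That the lower boundary is $S^3$ follows from \cite[Lemma~1.3]{Miy} and geometrization; see \cite[Section~2]{AR}. The sphere $X(C)$ is $Z(C)$ with two balls attached.

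\begin{proof}[Proof of Theorem~\ref{thm:B}]
We begin with the last assertion. As a 3-manifold, $C$ is a handlebody. As in the proof of Lemma~\ref{lem:split}, the union of $N\times I$ and the two balls is the zero trace of $J\csum-J'$. So $X(C)$ is the Casson-Gordon sphere of a filling of $J\csum-J'$ with handlebody~$C$. The hyperbolic pieces of this knot are those of $J$ and of~$-J'$. The latter do not compress, because the interior boundary of $C$ is $\pi_1$-injective. Thus Theorem~\ref{thm:A} applies if no hyperbolic piece of $J$ compresses.

Now let $h\colon H\to H$ be a filling of~$K$. The exterior of $K$ is the union of the exteriors $E_i$ of the $J_i$ with cable spaces and composing spaces, and the fibration restricts to each of these. Take the characteristic compression body of the surface $F\cap E_1$ in~$H$. It is obtained by compressing this surface maximally and filling in spheres with balls, and it is unique up to isotopy (see \cite{Bon} and \cite[Chapter~3]{CM}). So we may assume that $h$ permutes its components.

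Let $C_1$ be one of the components. Its interior boundary is $\pi_1$-injective in~$H$. A handlebody contains no closed incompressible surface of positive genus, so this interior boundary is connected. Thus $C_1$, with the first return map, is a compression of $J_1$ to some fibered knot~$J'_1$.

Delete the images of $C_1$ from~$H$. By Lemma~\ref{lem:facts}(1), what remains is a handlebody. The restriction $h'$ of $h$ to it is a filling of the knot obtained from $J'_1,J_2,\ldots,J_m$ by the same operations that produce~$K$. The closure of $S^3\sm E_1$ is a solid torus with the meridian of $J_1$, and a collar on it together with $V_{C_1}$ is a copy of $Z(C_1)$. Hence
\[
\Sigma(h)\cong\Sigma(h')\cup_{S^3}Z(C_1),\qquad X(h)\cong X(h')\csum X(C_1).
\]

Repeat this for $J_2,\ldots,J_m$. We arrive at a filling of a knot obtained from $J'_1,\ldots,J'_m$ by connected sums and cablings, in which the Seifert fiber of every $J'_i$ is $\pi_1$-injective. Each hyperbolic piece of this knot is a piece of some $J'_i$, and so does not compress. By Theorem~\ref{thm:A}, the Casson-Gordon sphere of this last filling is~$S^4$.
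\end{proof}

\begin{thebibliography}{McC06}

\bibitem[AR26]{AR} I.~Agol and Q.~Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[Bak16]{Bak} K.~L.~Baker, \emph{A note on the concordance of fibered knots}, J. Topol. \textbf{9} (2016), 1--4.

\bibitem[BL23]{BL} I.~Biringer and C.~Lecuire, \emph{Homoclinic leaves, Hausdorff limits and homeomorphisms}, arXiv:2310.18412.

\bibitem[Bon83]{Bon} F.~Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 237--270.

\bibitem[CM04]{CM} R.~D.~Canary and D.~McCullough, \emph{Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. \textbf{172} (2004), no.~812.

\bibitem[CG83]{CG} A.~J.~Casson and C.~McA.~Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. \textbf{74} (1983), 119--137.

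\bibitem[CK24]{CK} J.~C.~Cha and M.~H.~Kim, \emph{Calegari's homotopy 4-spheres from fibered knots are standard}, arXiv:2411.10051.

\bibitem[Gab87]{Gab} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[Glu62]{Glu} H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[Gom91]{Gom} R.~E.~Gompf, \emph{Killing the Akbulut-Kirby 4-sphere, with relevance to the Andrews-Curtis and Schoenflies problems}, Topology \textbf{30} (1991), 97--115.

\bibitem[GST10]{GST} R.~E.~Gompf, M.~Scharlemann and A.~Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. \textbf{14} (2010), 2305--2347.

\bibitem[GL89]{GL} C.~McA.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

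\bibitem[Hed10]{Hed} M.~Hedden, \emph{Notions of positivity and the Ozsv\'ath-Szab\'o concordance invariant}, J. Knot Theory Ramifications \textbf{19} (2010), 617--629.

\bibitem[JS79]{JS} W.~Jaco and P.~B.~Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem[Joh79]{Joh} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math., vol.~761, Springer, 1979.

\bibitem[KK80]{KK} A.~Kawauchi and S.~Kojima, \emph{Algebraic classification of linking pairings on 3-manifolds}, Math. Ann. \textbf{253} (1980), 29--42.

\bibitem[LM15]{LM} K.~Larson and J.~Meier, \emph{Fibered ribbon disks}, J. Knot Theory Ramifications \textbf{24} (2015), 1550066.

\bibitem[Lev23]{Lev} A.~S.~Levine, \emph{A note on rationally slice knots}, New York J. Math. \textbf{29} (2023), 1363--1372.

\bibitem[McC06]{McC} D.~McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. \textbf{6} (2006), 1331--1340.

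\bibitem[MZ22]{MZ} J.~Meier and A.~Zupan, \emph{Generalized square knots and homotopy 4-spheres}, J. Differential Geom. \textbf{122} (2022), 69--129.

\bibitem[Miy94]{Miy} K.~Miyazaki, \emph{Nonsimple, ribbon fibered knots}, Trans. Amer. Math. Soc. \textbf{341} (1994), 1--44.

\bibitem[Oli26]{OSm} T.~Oliveira-Smith, \emph{A Dunfield-Gong 4-sphere is standard}, arXiv:2603.23717.

\bibitem[OS03]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Wal68]{Wal} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
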